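\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bs}{\boldsymbol}\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\E}{\mathbb E}\newcommand{\eps}{\varepsilon}

\title{The Threshold for the Complete Intersection Theorem\\ in Unions of Direct Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

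\begin{document}
\maketitle

\begin{abstract}
We study $t$-intersecting families in an arbitrary union of layers of a direct product with $p$ parts. Suppose that every set occupies at most a $1/L$ fraction of each part. We prove that every maximum $t$-intersecting family is a Frankl family when $L\ge C\min\{p,\sqrt t\}$, and that this order of magnitude is best possible for all $p$ and $t$. When the number of parts is unrestricted, the threshold is $L=(\sqrt2-1+o(1))\sqrt t$. This answers the question of Yao, Cao and Wang on a complete intersection theorem for unions of layers. Frankl families remain asymptotically optimal as long as $L/\log t\to\infty$, whereas for bounded $L$ they can be smaller than the optimum by a factor exponential in $t$.
\end{abstract}

\section{Introduction}

A family of sets is \emph{$t$-intersecting} if any two members, not necessarily distinct, share at least $t$ points. Erd\H{o}s, Ko and Rado \cite{EKR} showed that, for large $n$, a maximum $t$-intersecting family of $k$-subsets of an $n$-set is a full $t$-star. The exact range was found by Frankl \cite{Frankl78} and Wilson \cite{Wilson}. The complete intersection theorem of Ahlswede and Khachatrian \cite{AK} solves the problem for all $n$, $k$ and $t$, and a short proof was recently given by Kupavskii and Shubin \cite{KS}.

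We consider the problem for direct products. Let $X=X_1\mathbin{\dot\cup}\cdots\mathbin{\dot\cup}X_p$ with $|X_i|=n_i$. For a nonempty set $R$ of vectors $\bs k=(k_1,\dots,k_p)$ with $0\le k_i\le n_i$, put
\[
\cH(\bs k)=\{F\subseteq X:|F\cap X_i|=k_i\text{ for all }i\},\qquad
\cH_R=\bigcup_{\bs k\in R}\cH(\bs k),\qquad b_i=\max_{\bs k\in R}k_i .
\]
We assume that every $b_i$ is positive and that some member of $\cH_R$ has at least $t$ points. For $Z\subseteq X$ with $|Z|=t+2r$, the \emph{Frankl family}
\[
\cA(Z)=\{F\in\cH_R:|F\cap Z|\ge t+r\}
\]
is $t$-intersecting. For $r=0$ it is a full $t$-star. Let $M$ be the largest size of a Frankl family. We say that \emph{the complete intersection theorem holds} for $(\cH_R,t)$ if every maximum $t$-intersecting subfamily of $\cH_R$ is a Frankl family.

\subsection{Exact results}

Frankl \cite{Frankl96} settled the case of one layer and $t=1$, and Katona \cite{Katona} introduced unions of layers. Ahlswede and Khachatrian \cite{AKdiam} treated one layer with all $k_i=1$ and equal parts. A variant in which the intersection must be large inside a single part was solved in \cite{AAK}. For general $t$ and $R$, Yao, Lv and Wang \cite{YLW} proved that stars are optimal under nonlinear conditions on the part sizes. Yao, Cao and Wang \cite{YCW} obtained this conclusion for $n_i\ge3ptb_i$, and asked for sharp part-size conditions and for a complete intersection theorem in $\cH_R$.

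Our first result gives such a theorem and determines the order of the part sizes that it requires.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $p,t\ge1$.

\textup{(i)} If $n_i\ge C\min\{p,\sqrt t\}\,b_i$ for every $i$, then the complete intersection theorem holds for $(\cH_R,t)$.

\textup{(ii)} For every integer $L$ with $2\le L\le10^{-6}\min\{p,\sqrt t\}$, there is a union $\cH_R$ with at most $p$ parts and $n_i\ge Lb_i$ for every $i$ that contains a $t$-intersecting family of size greater than $M$.
\end{theorem}

In particular, for a bounded number of parts, one condition of the form $n_i\ge C'b_i$ works for all $t$. With no restriction on $p$ we also find the constant.

\begin{theorem}\label{thm:sharp}
Let $\xi>0$ and let $t$ be sufficiently large in terms of $\xi$.

\textup{(i)} If $\xi>\sqrt2-1$ and $n_i\ge\xi\sqrt t\,b_i$ for every $i$, then the complete intersection theorem holds for $(\cH_R,t)$.

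\textup{(ii)} If $\xi<\sqrt2-1$, then some $\cH_R$ with $n_i\ge\xi\sqrt t\,b_i$ for every $i$ contains a $t$-intersecting family of size greater than $M$.
\end{theorem}

\subsection{Asymptotic results}

Below this threshold Frankl families stay close to optimal until a second, roughly logarithmic, threshold is reached.

\begin{theorem}\label{thm:approx}
\textup{(i)} There is an absolute constant $C$ such that, if $L\ge C\log(2t)$ and $n_i\ge Lb_i$ for every $i$, then every $t$-intersecting $\cF\subseteq\cH_R$ satisfies
\[
|\cF|\le\Bigl(1+\frac{C\log(2t)}L\Bigr)M .
\]
\textup{(ii)} Let $L\ge2$ be an integer, $g=(16L)^{16L+1}$ and $t\ge2g$. Then some $\cH_R$ with $n_i=Lb_i$ for every $i$ contains a $t$-intersecting family of size at least $2^{t/g}M$.
\end{theorem}

The factor in (ii) is at least $2^{\sqrt t}$ for $L$ up to a constant multiple of $\log t/\log\log t$. Thus (i) is tight up to a factor $\log\log t$ in the range of $L$. All our counterexamples use several layers. We do not settle the single-layer problem in the whole range $n_i\ge2k_i$, and we do not optimize $C$.

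The proofs use the spread approximation method of Kupavskii and Zakharov \cite{KZ}, which was applied to complete intersection problems by Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS}. In our version the core of a spread piece is a set close to its members in Hamming distance, and need not be contained in them. The cores of smallest possible excess then define a Frankl family directly.

Section~\ref{sec:traces} reduces the problem to weighted traces. Section~\ref{sec:pieces} approximates a maximum family by a Frankl family. Section~\ref{sec:proofs} proves part (i) of each theorem, and Section~\ref{sec:examples} gives the constructions for part (ii).

\section{Traces of $t$-intersecting families}\label{sec:traces}

In Sections~\ref{sec:traces}--\ref{sec:proofs} we assume that $n_i\ge Lb_i$ for all $i$, where $L\ge1000$, and put $x=L-3$. We write $A+u$ and $A-u$ for adding and deleting a point. Under the measure $\mu_{\bs q}$, each point $u$ is chosen independently with probability $q_u$; we write $\mu_q$ if all $q_u$ equal $q$.

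The \emph{holes} of $A$ in $Z$ are the points of $Z\setminus A$. Put
\[
S_Z(A)=2|A\cap Z|-|Z|=|A|-|A\sd Z|,\qquad M(c)=\max_Z|\{F\in\cH_R:S_Z(F)\ge c\}| .
\]
If $|Z|\not\equiv t\pmod2$ and $S_Z(F)\ge t$, then $S_{Z-u}(F)\ge t$ for every $u\in Z$. Hence $M(t)=M$.

\begin{lemma}\label{lem:decay}
For every integer $c\ge0$ we have $M(c+1)\le2M(c)/L$.
\end{lemma}
\begin{proof}
Let $Z$ attain $M(c+1)$. Each set $F$ counted there contains more than half of $Z$, so some $u\in Z$, say $u\in X_i$, lies in at least half of these sets. For such an $F\ni u$, both $F$ and all $F-u+v$ with $v\in X_i\setminus F$ satisfy $S_{Z-u}\ge c$. There are at least $n_i-b_i$ choices of $v$, and each new set arises at most $b_i$ times. Thus $M(c)\ge(n_i/b_i)M(c+1)/2$.
\end{proof}

Let $|Z|=t+2r$. A set with $S_Z=t$ has exactly $r$ holes in $Z$. Deleting holes from $Z$ increases $S_Z$, so
\begin{equation}\label{eq:holes}
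|\{F\in\cH_R:S_Z(F)=t,\ T\subseteq Z\setminus F\}|\le(2/L)^{|T|}M\qquad(T\subseteq Z).
\end{equation}
If at least $M/2$ members of $\cH_R$ have $S_Z=t$, then summing over one-point sets $T$ gives
\begin{equation}\label{eq:r}
r\le4|Z|/L,\qquad\text{and hence}\qquad r\le8t/L .
\end{equation}

Order each part. A \emph{left shift} replaces a point of a set by an earlier point of the same part that is not in the set. A family is \emph{shifted} if it is closed under left shifts. The usual shifting operations turn a maximum $t$-intersecting family into a shifted one.

Let $W_i$ consist of the first $m_i\le2b_i$ points of $X_i$, and let $W=\bigcup_iW_i$. For $A\subseteq W$ put
\[
w(A)=|\{F\in\cH_R:F\cap W=A\}|=\sum_{\bs k\in R}\prod_i\binom{n_i-m_i}{k_i-|A\cap W_i|},
\]
and extend $w$ additively to families. A nonnegative function $\nu$ on $2^W$ is \emph{$a$-decreasing} if $\nu(A-u)\ge a\nu(A)$ whenever $u\in A$. The function $w$ is $x$-decreasing, as is the contribution of each layer, because
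\begin{equation}\label{eq:ratio}
\binom{n_i-m_i}{o+1}\ge x\binom{n_i-m_i}{o}\qquad(o<b_i).
\end{equation}
Revealing the points one at a time gives the following fact.
\begin{quote}
$(*)$ If the law of $A$ is proportional to an $a$-decreasing function and $Z\subseteq W$, then there is a coupling in which $A\setminus Z\subseteq O$, where $O$ is a $\mu_{1/(a+1)}$-random subset of $W\setminus Z$ independent of $A\cap Z$.
\end{quote}

The next lemma is a form of the generating set argument of \cite{AK}; compare \cite[Section 2]{YCW}.

\begin{lemma}\label{lem:window}
Let $\cF$ be a shifted maximum $t$-intersecting subfamily of $\cH_R$, and let $m_i=2\min\{t,b_i\}$. Then $\cF=\{F\in\cH_R:F\cap W\in\cU\}$ for a shifted $t$-intersecting upset $\cU\subseteq2^W$.
\end{lemma}
\begin{proof}
It suffices to show that the traces of $\cF$ on $W$ are $t$-intersecting. We then take the upset $\cU$ that they generate and use the maximality of $\cF$.

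Start with $m_i=2b_i$. Among the pairs $F,G\in\cF$ with $|F\cap G\cap W|<t$, choose one minimizing $|F\cap G|$. It has a common point in some $X_i\setminus W_i$, so some point of $W_i$ lies in neither set. Shifting the common point of $F$ there contradicts the choice. Hence there is no such pair.

Suppose now that the traces are $t$-intersecting and that $m=m_i>2t$. Let $u$ be the last point of $W_i$, and put
\[
\cB=\{A\subseteq W-u:A+u\in\cU,\ A\notin\cU\}.
\]
Give $A\in\cB$ the weight $w(A+u)$, and let $\beta$ be the total weight. If $\beta=0$, then $u$ can be removed from $W$, and we continue.

Assume that $\beta>0$. If $A,B\in\cB$ and $|A\cap B|<t$, then $A\cup B\supseteq W_i-u$ by shiftedness. Therefore $|A\cap W_i|+|B\cap W_i|\le m+t-2<3(m-1)/2$. It follows that the members of $\cB$ with at least $3(m-1)/4$ points in $W_i$ form a $t$-intersecting family. So do the members missing any given point of $W_i-u$. By averaging, one of these families, say $\cI$, has weight at least $\beta/5$. Delete all $A+u$ with $A\in\cB$ from $\cU$ and add $\cI$. Each remaining $B\in\cU$ has $B-u\in\cU$, so the new family is $t$-intersecting. Its $w$-weight exceeds that of $\cU$ by at least $x\beta/5-\beta>0$, a contradiction.
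\end{proof}

From now on $\cF$, $W$ and $\cU$ are as in Lemma~\ref{lem:window}. Note that $w(\cU)=|\cF|\ge M$.

The next two lemmas remove the dependence on $p$. The polynomial identity in the first is due to Friedgut \cite{Friedgut}. Squared Fourier coefficients are used as weights on stars in work on Chv\'atal's conjecture \cite{FKKK,CLL}.

\begin{lemma}\label{lem:fourier}
Let $\ell\ge1$ and let $\cG\subseteq2^W$ be an $\ell$-intersecting upset. There are numbers $\lambda_T\ge0$, $T\in\binom W\ell$, with sum at most $2^{-\ell}$, such that
\[
\mu_{\bs q}(\cG)\le\sum_T\lambda_T\prod_{u\in T}5q_u
\]
whenever all $q_u\le1/5$. In particular, $\mu_{1/5}(\cG)\le2^{-\ell}$.
\end{lemma}
\begin{proof}
Use the orthonormal Fourier basis for $\mu_{1/5}$, in which $\chi_u(A)$ is $2$ if $u\in A$ and $-1/2$ otherwise. Let $\phi$ be supported on $\cG$. The polynomial
\[
\sum_S\hat\phi(S)^2z^{|S|}=\E_{A,B}\,\phi(A)\phi(B)\prod_u\bigl(1+z\chi_u(A)\chi_u(B)\bigr)
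\]
is divisible by $(1+4z)^\ell$. Hence $\sum_S\hat\phi(S)^2(-1/4)^{|S|}P(|S|)=0$ for every polynomial $P$ of degree less than $\ell$. Take $P(j)=\prod_{i=1}^{\ell-1}(1-j/i)$. Since $|P(j)|\le2^j$ for integers $j\ge0$, we obtain
\[
(\E\phi)^2\le2^{-\ell}\sum_{|S|\ge\ell}\hat\phi(S)^2 .
\]
By duality there is a function $h$, with Fourier support on sets of size at least $\ell$ and $\E h^2\le2^{-\ell}$, such that $\E h\phi=\E\phi$ for all these $\phi$. Thus $h=1$ on $\cG$.

For $Y\subseteq W$ we have $\E[h\mid A\cap Y]=1$ whenever $A\cap Y\in\cG$. Therefore $\Pr(A\cap Y\in\cG)\le\sum_{S\subseteq Y}\hat h(S)^2$. Average over $Y$ with law $\mu_{5\bs q}$, and assign each $\hat h(S)^2$ to one $\ell$-subset of $S$.
\end{proof}

Put $K=(1000t)^t$.

\begin{lemma}\label{lem:normal}
There is a $16$-decreasing function $\tilde w$ on $2^W$ that agrees with $w$ on $\cU$ and has total weight at most $KM$.
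\end{lemma}
\begin{proof}
Fix a layer $\bs k$. We construct random sets $A\subseteq A^+\subseteq W$ independently in each part. Put $s=\min\{k_i,m_i\}$ and $l=\max\{k_i,m_i\}$. Let $a$ be the size of the intersection of a fixed $s$-subset of $X_i$ with a uniform $18l$-subset. Let $A_i^+$ be a uniform $a$-subset of $W_i$. Regard it as a subset of an auxiliary $18l$-set, and let $A_i$ be its intersection with a uniform $l$-subset of that set.

The hypergeometric law is symmetric in $s$ and $l$, so $A$ is distributed as the trace of a uniform member of $\cH(\bs k)$. Given $A^+$, the probability of $A_i$ is proportional to $\binom{18l-a}{l-|A_i|}$, which is $16$-decreasing. Hence
\[
\tilde w(B)=\sum_{\bs k\in R}|\cH(\bs k)|\Pr\nolimits_{\bs k}(A=B,\ A^+\in\cU)
\]
is $16$-decreasing. It equals $w$ on the upset $\cU$.

The variable $a$ is dominated by a binomial variable with parameters $s$ and $36l/n_i\le1/5$. A uniform $a$-subset of $W_i$ can be shifted left to a uniform $a$-subset of the first $s$ points. As $\cU$ is a shifted upset, $\Pr_{\bs k}(A^+\in\cU)\le\mu_{\bs q}(\cU)$, where $q_u=36l/n_i$ on the first $s$ points of each $W_i$ and $q_u=0$ elsewhere.

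If $s\ge1$, then $l\le2tk_i$. Also, any $j\le s$ given points of $X_i$ lie in a uniform $k_i$-subset with probability at least $(k_i/(en_i))^j$. Thus, for every $t$-set $T\subseteq W$,
\[
|\cH(\bs k)|\prod_{u\in T}5q_u\le(360et)^t\,|\{F\in\cH(\bs k):T\subseteq F\}| .
\]
Apply Lemma~\ref{lem:fourier} to $\cU$ and sum over $\bs k$. Every full $t$-star has size at most $M$, so the result follows.
\end{proof}

\section{Approximation by a Frankl family}\label{sec:pieces}

A random set $P$ is \emph{$\kappa$-spread} if $\Pr(T\subseteq P)\le\kappa^{-|T|}$ for every $T$. We use the spread lemma \cite{ALWZ,FKNP} in the following form; see \cite[Theorem 1.2]{MNSZ}.

\begin{theorem}\label{thm:spread}
There is an absolute constant $C_0$ with the following property. If $P$ is $\kappa$-spread, always has size at most $k$, and $\kappa\ge C_0\log(2k)$, then a $\mu_{1/4}$-random set contains a set in the support of $P$ with probability at least $0.9$.
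\end{theorem}

Let $C_1$ be a large absolute constant. We work in either of two settings:
\[
\textup{(A)}\quad y=256p,\ \ \eta=0;\qquad\qquad
\textup{(B)}\quad y=C_1\log(2t),\ \ \eta=K^{-2}.
\]
In both, $y\ge256$. Put $\eps=64y/L$ and assume that $\eps\le10^{-7}$.

Given $\cG\subseteq\cU$, repeat the following step as long as $w(\cG)>\eta M$. Choose $Z\subseteq W$ and an integer $c$ maximizing $y^cw(\cP)$, where
\[
\cP=\{A\in\cG:S_Z(A)=c\},
\]
and delete $\cP$ from $\cG$. We call $\cP$ a \emph{piece} with \emph{center} $Z$ and \emph{excess} $c-t$. If $T\subseteq A\sd Z$, then $S_{Z\sd T}(A)=S_Z(A)+|T|$. Consequently $A\sd Z$ is $y$-spread when $A\in\cP$ is chosen with probability proportional to $w$.

Fix $Z,D\subseteq W$. Each part gives two \emph{chains}: the set $(W_i\cap Z)\setminus D$ in decreasing order, and the set $W_i\setminus(Z\cup D)$ in increasing order. A set is \emph{sparse} if it contains at most half of every initial segment of every chain. We need two observations.

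First, if $\kappa\ge8$, then a $\kappa$-spread set violates this condition in a given chain with probability at most
\begin{equation}\label{eq:sparse}
\sum_{d\ge1}\binom d{\lfloor d/2\rfloor+1}\kappa^{-\lfloor d/2\rfloor-1}\le\sum_{j\ge1}(4/\kappa)^j\le8/\kappa .
\end{equation}

Second, moving a point of $A\sd Z$ to an earlier free position of its chain is a left shift of $A$ that preserves $|A|$, $|A\cap Z|$ and $A\cap D$. If $A\sd Z$ and $B\sd Z$ are both sparse, such moves make them disjoint outside $D$. Indeed, list the points of the two sets in a chain in order, with multiplicity, and move the $j$th one to position $j$.

\begin{lemma}\label{lem:robust}
Let $\cP$ be a piece with center $Z$, and let $D\subseteq W$. Call $A\in\cP$ \emph{light} if $|(A\sd Z)\cap D|\le4|D|/y$.

In setting \textup{(A)}, there is a light $A$ such that $A\sd Z$ is sparse.

In setting \textup{(B)}, with probability greater than $1/2$, a $\mu_{1/2}$-random subset of $W$ contains $A\sd Z$ for some light $A$.
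\end{lemma}
\begin{proof}
By Markov's inequality, the light sets carry at least $3/4$ of the weight of $\cP$. In setting (A), apply \eqref{eq:sparse} to the $2p$ chains.

Consider setting (B), and let $c$ be the value of $S_Z$ on $\cP$. Comparison with the empty center gives $y^cw(\cP)\ge w(\cG)>K^{-2}M$ and $c\ge0$. If $c\ge t$, then $w(\cP)\le(2/L)^{c-t}M$ by Lemma~\ref{lem:decay}. Hence $c\le t+\log_2(y^tK^2)$. Each member of $\cP$ has $(|Z|-c)/2$ holes, and this number is at most $|Z|/y$ by spreadness. Thus $|Z|\le2c$. Put
\[
\ell=|Z|+\lceil\log_2(40KM/w(\cP))\rceil .
\]
The preceding bounds give $|Z|+\ell\le(ty)^{O(1)}$ with an absolute exponent.

We shorten the sets $A\sd Z$ by passing to fragments, as in \cite{PP}. Let $V_1$ be $\mu_{1/4}$-random. Call a light $A$ \emph{bad} for $V_1$ if $|A'\setminus V_1|\ge\ell$ for every light $A'\subseteq A\cup V_1$ with $A'\cap Z=A\cap Z$.

Fix $I\subseteq Z$ and $E\subseteq W$. Consider the sets $A$ with $A\cap Z=I$ that are bad for some $V_1$ with $A\cup V_1=E$. Any two of them, $A$ and $A'$, satisfy $A'\setminus V_1\subseteq A$. So they form an $\ell$-intersecting family. Under the measure $\tilde w\times\mu_{1/4}$, the law of $A$ given $A\cup V_1=E$ is proportional to $\tilde w(A)4^{|A|}$ on $2^E$, which is $4$-decreasing. By $(*)$ and Lemma~\ref{lem:fourier}, our family has conditional probability at most $2^{-\ell}$. Summing over $I$ and $E$, the expected weight of the bad sets is at most $2^{|Z|-\ell}KM\le w(\cP)/40$.

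With probability at least $0.9$, the light sets that are not bad therefore have weight at least $w(\cP)/2$. For each of them choose a witness $A'$. The set $(A'\sd Z)\setminus V_1$ is contained in $A\sd Z$ and has size at most $|Z|+\ell$. These sets form a $(y/2)$-spread random set. If $C_1$ is large enough, Theorem~\ref{thm:spread} shows that an independent $\mu_{1/4}$-random set $V_2$ contains one of them with probability at least $0.9$. The union $V_1\cup V_2$ has density less than $1/2$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:pair}
Let two pieces, possibly equal or from different runs of the procedure, have centers $Z,Z'$ and excesses $\rho,\rho'$. Then
\[
(1-16/y)\,|Z\sd Z'|\le\rho+\rho' .
\]
\end{lemma}
\begin{proof}
Put $D=Z\sd Z'$. The chains defined by $(Z,D)$ and by $(Z',D)$ coincide. We find $A,B\in\cU$ with $S_Z(A)=t+\rho$ and $S_{Z'}(B)=t+\rho'$ such that $P=A\sd Z$ and $P'=B\sd Z'$ are disjoint outside $D$ and each have at most $4|D|/y$ points in $D$. In setting (A), shift the two sets given by Lemma~\ref{lem:robust}. In setting (B), apply that lemma to a random set and its complement. Since $A\sd B=P\sd P'\sd D$,
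\begin{align*}
2t\le2|A\cap B|&=2t+\rho+\rho'+|P|+|P'|-|P\sd P'\sd D|\\
&\le2t+\rho+\rho'-|D|+2|P\cap D|+2|P'\cap D| .
\end{align*}
This gives the desired inequality.
\end{proof}

In particular, all excesses are nonnegative, and all pieces of excess $0$ have the same center. The next proof pierces almost intersecting Hamming balls by a small subcube; see \cite{AJS} for related piercing results.

\begin{lemma}\label{lem:excess}
In one run, the pieces of excess $\rho\ge1$ have total weight at most $\eps^\rho M$.
\end{lemma}
\begin{proof}
Choose two of their centers $Z_0,Z_1$ at maximum distance $d$. By Lemma~\ref{lem:pair}, $d\le2\rho+64\rho/y\le3\rho$. For any such center $Z$, let $Z^*$ consist of the points lying in at least two of $Z,Z_0,Z_1$. There are at most $2^d$ possibilities for $Z^*$, and
\[
|Z\sd Z^*|=\tfrac12\bigl(|Z\sd Z_0|+|Z\sd Z_1|-d\bigr)\le d/2 .
\]
Thus every member of the piece satisfies $S_{Z^*}\ge t-32\rho/y$.

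Consider the moment when the first piece $\cP$ of excess $\rho$ is chosen. All the others are still contained in $\cG$. By the choice of $\cP$ and Lemma~\ref{lem:decay}, for all $Z^*$ and $c$,
\[
w\{A\in\cG:S_{Z^*}(A)=c\}\le y^{t+\rho-c}w(\cP)\le y^{t-c}(2y/L)^\rho M .
\]
Sum over $Z^*$ and over $c\ge t-32\rho/y$. As $y^{32/y}\le2$, the total is at most $8^\rho2^{\rho+1}(2y/L)^\rho M\le\eps^\rho M$.
\end{proof}

Running the procedure on $\cU$ and using $w(\cU)\ge M$, we obtain the following.

\begin{proposition}\label{prop:approx}
In either setting, $|\cF|\le(1+2\eps+\eta)M$. Moreover, there is a piece of excess $0$. Its center $Z$ has size $t+2r$ for some $r\ge0$, and
\[
\cT=\{A\subseteq W:S_Z(A)=t\}\qquad\text{satisfies}\qquad w(\cT)\ge(1-2\eps-\eta)M .
\]
\end{proposition}

\section{Proofs of the upper bounds}\label{sec:proofs}

Let $Z$, $r$ and $\cT$ be as in Proposition~\ref{prop:approx}. Put $Z_i=Z\cap X_i$ and $z_i=|Z_i|\le2b_i$. A set with more than $r$ holes in $Z$ excludes certain members of $\cT$ from $\cU$. We show that the excluded members have large weight, since otherwise another Frankl family would have size greater than $M$.

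\subsection{Few parts}

A member of $\cH(\bs k)$ with $h_i$ holes in $Z_i$, where $\sum_ih_i=r$, has \emph{type} $(\bs k,\bs h)$. The number of members of this type is
\[
\omega(\bs k,\bs h)=\prod_i\binom{z_i}{h_i}\binom{n_i-z_i}{o_i},\qquad o_i=k_i-z_i+h_i .
\]
Call the type \emph{thin} if $\sum_ih_i/z_i\le1/500$. In such sums we omit the parts with $z_i=0$.

\begin{lemma}\label{lem:few}
In setting \textup{(A)}, let $D\subseteq W$ and $Y\subseteq D\cap Z$ with $|Y|\le r+1$. At least $256^{-|D|}M/8$ members of $\cH_R$ have a thin type and a trace $A\in\cT$ such that $Y\subseteq A$, $A\cap(D\setminus Z)=\varnothing$, and $A\sd Z$ is sparse.
\end{lemma}
\begin{proof}
We first show that at least $128^{-|Y|}M/4$ members have a thin type, contain $Y$, and have a sparse set of holes. This is clear if $r=0$, so let $r\ge1$.

By \eqref{eq:holes}, we have $\sum\omega\,h_i/z_i\le2M/L$ for each $i$, where the sum is over all types. Hence the types violating
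\begin{equation}\label{eq:type1}
\sum_ih_i/z_i\le10p/L
\end{equation}
have total size at most $M/5$. For distinct $u,v\in Z_i$, the family $\cA(Z-u-v)$ contains every member with $r+1$ holes including $u$ and $v$. Averaging over $u$ and $v$ gives, for $z_i\ge2$,
\[
\sum\omega\,\frac{h_i(z_i-h_i)}{z_i(z_i-1)}\cdot\frac{n_i-z_i-o_i}{o_i+1}\le M .
\]
Summing over the types that satisfy \eqref{eq:type1}, we get $\sum\omega\,h_in_i/(z_i(o_i+1))\le4M$ for each $i$. Therefore types of total size at least $M/2$ satisfy both \eqref{eq:type1} and
\begin{equation}\label{eq:type2}
\frac{n_i}{o_i+1}\le\frac{20pz_i}{h_i}\qquad\text{whenever }h_i\ge1 .
\end{equation}

Let $I=\{i:|Y\cap Z_i|>z_i/2\}$, so that $\sum_{i\in I}z_i\le2|Y|$. By \eqref{eq:r}, the largest $z_j$ is at least $1000r$, and so $j\notin I$. For each of the preceding types, move all holes from the parts in $I$ to part $j$. The resulting type is thin.

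If $h_i\ge1$, then \eqref{eq:type2} gives $o_i+1\ge2h_i$. Removing the holes of part $i$ therefore divides $\omega$ by at most
\[
2^{z_i}\Bigl(\frac{2n_i}{o_i+1}\Bigr)^{h_i}\le2^{z_i}\Bigl(\frac{40pz_i}{h_i}\Bigr)^{h_i}\le4^{z_i}(40p)^{h_i}.
\]
Each hole added to part $j$ multiplies $\omega$ by at least $x\ge40p$, by \eqref{eq:ratio}. So $\omega$ decreases by a factor of at most $16^{|Y|}$. Each new type arises from at most $\prod_{i\in I}(z_i+1)\le4^{|Y|}$ old types.

Within a new type, the holes in each $Z_i$ are uniformly random. They avoid $Y$ with probability at least $\prod_{i\notin I}(1-2h_i/z_i)^{|Y\cap Z_i|}\ge2^{-|Y|}$. Given this event, the holes in a part with $h_i\ge1$ are $z_i/(2h_i)$-spread. By \eqref{eq:sparse} they are sparse with probability at least $1-16\sum_ih_i/z_i\ge1/2$. This proves the first assertion.

Finally, fix the layer and $A\cap Z$, and apply $(*)$ with $q=1/(x+1)$. By \eqref{eq:sparse}, the set $A\setminus Z$ avoids $D$ and is sparse with probability at least $(1-q)^{|D|}(1-8pq)\ge2^{-|D|-1}$.
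\end{proof}

\subsection{Arbitrarily many parts}

In setting (B) we need the following property, for a suitable $\delta>0$:
\begin{equation}\label{eq:local}
w\{A\in\cT:Y\subseteq A\}\ge\delta M\qquad\text{for every }Y\in\binom Z{r+1}.
\end{equation}
If $L\ge C\sqrt t$ with $C$ large, then \eqref{eq:local} holds with $\delta=1/2$. Indeed, by \eqref{eq:holes} and \eqref{eq:r}, the members of $\cT$ with a hole in $Y$ have weight at most $(8t/L+1)2M/L$. The next lemma gives the sharp constant.

\begin{lemma}\label{lem:sharp}
For every $\xi>\sqrt2-1$ there is $\delta>0$ such that \eqref{eq:local} holds in setting \textup{(B)} whenever $L=\xi\sqrt t$ and $t$ is sufficiently large.
\end{lemma}
\begin{proof}
Suppose not. Then there is a sequence of instances with $t\to\infty$ and $w(\cT)=(1-o(1))M$, together with sets $Y$ of size $s=r+1$, for which the left side of \eqref{eq:local} is $o(M)$. By \eqref{eq:holes} we have $2s/L\ge1-o(1)$. In view of \eqref{eq:r}, we may assume that $r/\sqrt t\to\sigma\in(0,\infty)$.

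Put $Q=Z\setminus Y$, so that $|Q|=t+r-1$. Let $v(H)$ be the number of members of $\cH_R$ whose set of holes is $H$. Let $N(j,l)$ be the sum of $v(H)$ over all $H$ with $j$ points in $Y$ and $l$ points in $Q$. Define $\varphi$ by
\[
N(j,l)=M\binom sj\binom{|Q|}l\binom{|Q|}r^{-1}x^{j+l-r}\,\varphi(j,l).
\]
Up to a constant factor, $\varphi(j,l)$ is the average of $v(H)x^{-|H|}$. By \eqref{eq:ratio}, it is nondecreasing in both arguments. In particular, $\varphi(0,l)=o(1)$ for $l\le r$. For fixed $j$,
\[
\frac{N(j,r-j)}M=(1+o(1))\frac{\sigma^{2j}}{j!}\varphi(j,r-j),\qquad
\frac{N(j,s-j)}M=(1+o(1))\frac{\xi t}\sigma\cdot\frac{\sigma^{2j}}{j!}\varphi(j,s-j).
\]
Average the inequality $|\cA(Z-u-u')|\le M$ first over distinct $u,u'\in Y$, and then over $u\in Y$ and $u'\in Q$. This gives
\begin{equation}\label{eq:two}
\sum_j\frac{j(j-1)}{s(s-1)}N(j,s-j)\le M,\qquad\sum_j\frac{j(s-j)}{s|Q|}N(j,s-j)\le M .
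\end{equation}
Hence $\varphi(j,s-j)$ is bounded for each fixed $j\ge1$. Passing to a subsequence, we may assume that
\[
\varphi(j,r-j-1)\to jf_j^-,\qquad\varphi(j,r-j)\to jf_j,\qquad\varphi(j,r-j+1)\to jf_j^+\qquad(j\ge1).
\]
Put $\pi_j=\sigma^{2j}/(j-1)!$. By \eqref{eq:holes}, $\sum_jjN(j,r-j)\le2sM/L=O(M)$. No mass therefore escapes to infinity, and
\begin{equation}\label{eq:mass}
\sum_{j\ge1}\pi_jf_j=1 .
\end{equation}

\begin{claim}
For every $j\ge1$ we have $f_{j+1}^+\ge f_j$, \ $f_{j+2}^+\ge f_j^-$ \ and \ $f_j^-f_j^+\ge f_j^2$.
\end{claim}
\begin{proof}
For the first two inequalities we show that $\varphi$ is asymptotically convex in its first argument. Restrict $v$ to one layer. For distinct $u,u'\in Y\setminus H$ put
\[
\Delta=v(H+u+u')-xv(H+u)-xv(H+u')+x^2v(H).
\]
If $u$ and $u'$ lie in different parts, then $\Delta$ factors and is nonnegative by \eqref{eq:ratio}. Suppose that both lie in $X_i$. If $v(H+u)=0$, then $\Delta\ge0$. Otherwise, let $o$ be the number of points in $X_i\setminus Z$ of a member with hole set $H+u$, and put $n=n_i-z_i$. Then
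\[
\frac\Delta{v(H+u)}=\frac{n-o}{o+1}-2x+\frac{x^2o}{n-o+1}.
\]
This is nonnegative if the first term is at least $2x$. If it is not, then $o+1>b_i/2$, and the inequality of arithmetic and geometric means bounds the expression below by $-4x/(o+1)\ge-8x/b_i$. There are fewer than $2b_i$ choices of $u'$ in $X_i$. Summing over the layers and averaging, we obtain
\[
\varphi(j+2,l)-2\varphi(j+1,l)+\varphi(j,l)\ge-\frac{16}{s-j-1}\varphi(j+1,l).
\]
For a convex sequence starting at $0$, the $j$th term divided by $j$ is nondecreasing. Taking limits with $l=r-j$ and with $l=r-j-1$ proves the first two inequalities.

For the third, put $l=r-j$. Fix a layer and a $j$-set of holes in $Y$, and let $g_h$ count the corresponding members with $h$ holes in $Q$. Summed over all these choices, $g_{l-1}$, $g_l$ and $g_{l+1}$ are $O(M/t)$, $O(M)$ and $O(tM)$, respectively. The choices with $g_{l+1}>t^{5/4}g_l$ thus contribute $o(M)$ to the sum of the $g_l$. By the Cauchy--Schwarz inequality, it suffices to prove $g_l^2\le(1+o(1))g_{l-1}g_{l+1}$ uniformly over the other choices with $g_l>0$.

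The polynomial $\sum_hg_h\zeta^h$ is a multiple of a product of hypergeometric generating functions. These have only real zeros \cite{VM}. By \eqref{eq:ratio} it has degree $|Q|$, so it is proportional to $\prod_{a=1}^{|Q|}(\zeta+\beta_a)$, where $\beta_a\ge0$ and
\[
\sum_a\beta_a=g_{|Q|-1}/g_{|Q|}\le|Q|/x .
\]
For $\zeta>0$, the law proportional to $g_h\zeta^h$ is that of a sum of independent Bernoulli variables with parameters $\zeta/(\zeta+\beta_a)$. Put $\zeta_0=g_{l-1}/g_l$ and $\zeta_1=g_l/g_{l+1}\ge t^{-5/4}$, and let $\max\{\zeta_0,\zeta_1/2\}\le\zeta\le\zeta_1$. Then $l$ is a mode. By Darroch's theorem \cite{Darroch}, the mean differs from $l$ by at most $1$, so at most $2l+2=O(\sqrt t)$ parameters exceed $1/2$. At least half of the $\beta_a$ are at most $2/x$, and the corresponding parameters are $\Omega(t^{-3/4})$. The variance is therefore $\Omega(t^{1/4})$.

The variance is the derivative of the mean with respect to $\log\zeta$, and the mean changes by at most $2$ on our interval. Hence $\zeta_0\ge(1-o(1))\zeta_1$, as required.
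\end{proof}

Put $\Sigma_d=\sum_{j\ge1}\pi_jf_{j+d}^+$. The claim, \eqref{eq:mass} and the Cauchy--Schwarz inequality give $\Sigma_1\ge1$ and $\Sigma_0\Sigma_2\ge1$, once these sums are known to be finite. By Fatou's lemma, \eqref{eq:two} yields
\begin{align*}
1&\ge\frac\xi{\sigma^3}\sum_{j\ge2}\frac{j\sigma^{2j}}{(j-2)!}f_j^+=\frac{2\xi}\sigma\Sigma_1+\xi\sigma\Sigma_2,\\
1&\ge\frac\xi\sigma\sum_{j\ge1}\frac{j\sigma^{2j}}{(j-1)!}f_j^+=\frac\xi\sigma\Sigma_0+\xi\sigma\Sigma_1 .
\end{align*}
So the sums are finite, both $2\xi/\sigma$ and $\xi\sigma$ are at most $1$, and
\[
\xi^2\le(1-2\xi/\sigma)(1-\xi\sigma)\le(1-\sqrt2\,\xi)^2,\qquad\sqrt2\,\xi\le1 .
\]
Thus $\xi\le\sqrt2-1$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}(i), \ref{thm:sharp}(i) and \ref{thm:approx}(i)}

If $L\ge Cp$, we use setting (A). If $L\ge C\sqrt t$, or if $L=\xi\sqrt t$ with $\xi>\sqrt2-1$ and $t$ large, we use setting (B). In the latter two cases \eqref{eq:local} holds, and we may assume that
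\begin{equation}\label{eq:delta}
8\eps+K^{-1/2}<\delta,\qquad\delta L/2\ge C_0\log(2t).
\end{equation}

\begin{lemma}\label{lem:shifted}
In each of these cases, $\cF=\cA(Z)$.
\end{lemma}
\begin{proof}
Let $\cY=\{A\in\cU:S_Z(A)<t\}$. Its members have at least $r+1$ holes in $Z$. Since $w(\cU)\ge M\ge|\cA(Z)|$, we have
\begin{equation}\label{eq:loss}
w(\cT\setminus\cU)\le w(\cY),
\end{equation}
and it suffices to prove $w(\cY)=0$. Suppose that $w(\cY)>0$, and run the procedure of Section~\ref{sec:pieces} on $\cY$. If it produces any piece, take a piece $\cP$ of least excess $\rho$, let $Z'$ be its center, and put $D=Z\sd Z'$. Lemma~\ref{lem:pair} gives $|D|\le2\rho$. We have $\rho\ge1$, since otherwise $Z'=Z$ and $\cP\subseteq\cT$. By Lemma~\ref{lem:excess}, all the pieces together have weight at most $2\eps^\rho M$.

\emph{Setting (A).} Here $\eta=0$, so $\cP$ exists and $w(\cY)\le2\eps^\rho M$. By Lemma~\ref{lem:robust}, some $B\in\cP$ has $B\sd Z'$ sparse. The set $B\sd Z$ agrees with it outside $D$ and is sparse as well. Choose $r+1$ holes of $B$ in $Z$, and let $Y$ consist of those that lie in $D$.

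Let $A$ be a trace as in Lemma~\ref{lem:few}. Shift $A$ and $B$ so that $A\sd Z$ and $B\sd Z$ become disjoint outside $D$. The shifted sets have no common point outside $Z$, and together they have at least $2r+1$ holes. They therefore share fewer than $t$ points, so $A\notin\cU$. Now \eqref{eq:loss} gives $256^{-2\rho}/8\le2\eps^\rho$, which is false.

\emph{Setting (B).} Let $\cO$ be the upset in $2^{W\setminus Z}$ generated by the sets $B\setminus Z$ with $B\in\cY$. Put $q=1/(x+1)$ and $\alpha=\mu_{1-q}(\cO)>0$.

Choose $A\in\cT$ with probability proportional to $w$, and take $O\supseteq A\setminus Z$ as in $(*)$. With probability $\alpha$, the set $O$ is disjoint from some $B\in\cY$. Given such an $O$, choose $B$ and a set $Y$ of $r+1$ holes of $B$. If $Y\subseteq A$, then $|A\cap B|<t$. Since $A\cap Z$ is independent of $O$, \eqref{eq:local} gives
\[
w(\cT\setminus\cU)\ge\delta\alpha M .
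\]

We now bound $w(\cY)$. The intersection of two independent $\mu_{1-q}$-random sets has density greater than $1/17$, so $\mu_{1/17}(\cO)\le\alpha^2$. Lemma~\ref{lem:normal} and $(*)$ then give $w(\cY)\le K\alpha^2M$. The part of $\cY$ left over by the procedure also has weight at most $K^{-2}M$. Taking the geometric mean, this part has weight at most $K^{-1/2}\alpha M$.

If $\cP$ exists, then Lemma~\ref{lem:robust} shows that, with probability greater than $1/2$, a $\mu_{1/2}$-random set $V$ satisfies $B\setminus Z\subseteq V\cup D$ for some $B\in\cP$. Hence $\alpha\ge(1-q)^{2\rho}/2\ge4^{-\rho}$. The pieces thus have total weight at most $2\eps^\rho M\le8\eps\alpha M$.

Altogether $w(\cY)\le(8\eps+K^{-1/2})\alpha M<\delta\alpha M$, contradicting \eqref{eq:loss}.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main}(i) and~\ref{thm:sharp}(i)]
By Lemma~\ref{lem:shifted}, every maximum family can be shifted to a Frankl family $\cA(Z)$. We undo the shifts one at a time, following the orbit argument of \cite[Section 3]{YCW}. The properties of $Z$ used below are invariant under permutations inside the parts. It is therefore enough to show the following: if the shifting operation that replaces $v$ by $u$ turns a $t$-intersecting family $\cG$ into $\cA(Z)$, then $\cG$ is $\cA(Z)$ or its image under the transposition $(u\,v)$.

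If $u\notin Z$ or $v\in Z$, then every member of $\cA(Z)$ containing $u$ remains in $\cA(Z)$ under the transposition. So no set was moved, and $\cG=\cA(Z)$.

Let $u\in Z$ and $v\notin Z$. Consider the sets $E$ with $u,v\notin E$ such that $E+u\in\cH_R$ has exactly $r$ holes. For each of them, $\cG$ contains exactly one of $E+u$ and $E+v$. On all other sets $\cG$ agrees with $\cA(Z)$. We must show that the choice between $u$ and $v$ does not depend on $E$.

Two such sets make the same choice if their hole sets are disjoint and they have no common point outside $Z$, because they then share only $t-1$ points. The second condition can be dropped. Indeed, each $X_i\setminus(Z+v)$ has at least $3b_i$ points. By changing only points outside $Z$, we can join any two sets with disjoint hole sets by a path of length three in which consecutive sets satisfy both conditions.

It remains to connect any two hole sets $H,H'\subseteq Z-u$ by a sequence of hole sets avoiding $u$ in which consecutive sets are disjoint.

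In setting (A), Lemma~\ref{lem:few} gives hole sets $H_1$ and $H_2$ of thin types that avoid $H+u$ and $H'+u$, respectively. By thinness, there is a hole set of the same type as $H_1$ that avoids $H_1\cup H_2\cup\{u\}$.

In setting (B), the hole sets avoiding $H+u$ have weight at least $\delta M$ by \eqref{eq:local}. They are $(\delta L/2)$-spread by \eqref{eq:holes}, and the same holds for $H'+u$. Since $r\le t$, Theorem~\ref{thm:spread} and \eqref{eq:delta} apply to a $\mu_{1/2}$-random set and its complement. This gives disjoint members of the two families and completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:approx}(i)]
By Theorem~\ref{thm:main}(i) we may assume that $L=O(\sqrt t)$, so that $K^{-2}=O(1/L)$. Now apply Proposition~\ref{prop:approx} in setting (B).
\end{proof}

\section{Families larger than every Frankl family}\label{sec:examples}

If $b_i=1$, then deleting two or more points that make up $Z\cap X_i$ does not decrease $S_Z$. Hence $M$ is attained by a Frankl family $\cA(Z)$ in which $Z$ has at most one point in each such part.

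The first two constructions use the following exchange of Hilton--Milner type.
\begin{quote}
$(**)$ Let $|Z|=t+2r$ and $Y\subseteq Z$. Suppose that every member of $\cH_R$ has a hole in $Y$, and that $B\in\cH_R$ has exactly $r+1$ holes, including all of $Y$. Then $\cA(Z)\cup\{B\}$ is $t$-intersecting and larger than $\cA(Z)$.
\end{quote}
Indeed, $B$ and any member of $\cA(Z)$ have at most $2r$ holes together. In our examples $r\ge1$, so $|B|\ge t$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}(ii)]
Put $\gamma=\sqrt2-1$ and
\[
r=\lfloor\sqrt{2t}\rfloor,\qquad s=r+1,\qquad L=\lceil\xi\sqrt t\rceil,\qquad L'=\lceil\sqrt2\,\gamma\sqrt t\rceil .
\]
Take $s$ small parts of size $L$ and $t+r-1$ large parts of size $L'$. A member of $\cH_R$ misses one small part and has one point in every other part. Let $Z$ have one point in each part, and let $Y$ be its points in the small parts. By $(**)$, it suffices to show that $|\cA(Z)|=M$.

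Let $G_j$ be the sum of the coefficients of degree at most $j$ in
\[
(1+(L-1)\zeta)^{s-1}(1+(L'-1)\zeta)^{t+r-1}.
\]
Then $|\cA(Z)|=sG_{r-1}$. Up to degree $r$, consecutive coefficients have ratio at least $\lambda=(L'-1)t/r$. Hence $G_{j-1}\le G_j/\lambda$ for $j\le r$.

Let $Z'$ arise from $Z$ by deleting $a$ points in small parts and $b$ points in large parts, where $a+b=2h\ge2$. Distinguishing whether the empty part meets $Z'$, we get
\[
\frac{|\cA(Z')|}{|\cA(Z)|}\le\frac{(L')^bL^{a-1}(aG_{r-h}+sLG_{r-h-1})}{sG_{r-1}}\le\psi(a)\theta^b,
\]
where
\[
\psi(a)=\Bigl(\frac L{\sqrt\lambda}\Bigr)^a\Bigl(1+\frac{a\lambda}{sL}\Bigr),\qquad\theta=\frac{L'}{\sqrt\lambda}.
\]
As $t\to\infty$, we have $\lambda/t\to\gamma$, and so
\[
\theta^2\to2\gamma,\qquad\psi(2)\to\xi^2/\gamma+\sqrt2\,\xi,\qquad\psi(1)\theta\to\sqrt2\,\xi+\gamma .
\]
All three limits are less than $1$, because $\xi<\gamma$ and $(1+\sqrt2)\gamma=1$. Moreover, $\psi(a+2)\le\psi(a)\psi(2)$, and $b\ge1$ whenever $a$ is odd. Thus $\psi(a)\theta^b<1$ for large $t$, uniformly in $a$ and $b$.
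\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}(ii)]
Put $s=10^5L$ and $L'=1000L$, so that $s+1\le p$ and $t\ge s^2$. Take $s$ small parts of size $L$ and one part $X_0$ of size $4tL'$. A member of $\cH_R$ has $4t$ points in $X_0$, misses one small part, and has one point in every other small part.

Let $\cA(Z)$ be a largest Frankl family, where $|Z|=t+2r$ and $Z$ has at most one point in each small part. For $c\ge t$, the point $u$ in the proof of Lemma~\ref{lem:decay} can be chosen in $X_0$. So that lemma and \eqref{eq:r} hold with $L'$ in place of $L$, and $|Z|\le2t$. We show that $Z$ meets every small part and that $r\ge s$. Then $(**)$ applies, with $Y=Z\setminus X_0$.

Let $M_0(c)$ be the function $M(c)$ for the single layer $\binom{X_0}{4t}$, and put $t'=t-s+2$. Clearly $M\ge sM_0(t')$. By Lemma~\ref{lem:decay} and \eqref{eq:r}, the value $M_0(t'-1)$ is attained by a set of size at most $2t$. Adding a suitable point of $X_0$ to this set gives $M_0(t')\ge M_0(t'-1)/(2L')$. Together with Lemma~\ref{lem:decay}, this shows that
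\[
M_0(t'+d)\le4(2/L')^dM_0(t')\qquad(d\ge-1).
\]
Suppose that $Z$ misses $a\ge1$ small parts. Count the members of $\cA(Z)$ according to the empty part and the number $j$ of holes in the other small parts. We obtain
\begin{align*}
M&\le\sum_j\binom sjL^j\bigl(aL^{a-1}M_0(t'+a+2j-2)+sL^aM_0(t'+a+2j)\bigr)\\
&\le4M_0(t')\Bigl(1+\frac{4L}{L'^2}\Bigr)^s\Bigl(\frac{2L}{L'}\Bigr)^a\Bigl(\frac{aL'^2}{4L}+s\Bigr)\\
&\le8\cdot500^{-a}(2.5a+1)\,sM_0(t')<sM_0(t'),
\end{align*}
a contradiction.

Suppose next that $r<s$, and let $N_j$ count the members with $j$ holes. For $j\le r$, each of these has at least $t/2$ points in $Z\cap X_0$. Hence $N_{j+1}\ge N_jtL'/(4s)$ by \eqref{eq:ratio}, and so $N_{r+1}\ge MtL'/(8s)$. Every member has at least $2t$ points in $X_0\setminus Z$. Some pair $u,v\in X_0\setminus Z$ therefore lies in at least $N_{r+1}/(3L')^2$ of the members with $r+1$ holes. This gives $|\cA(Z+u+v)|\ge Mt/(72sL')>M$, again a contradiction.
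\end{proof}

The last construction starts from an intersecting family that is also spread. It is a variant of the examples that limit the spread lemma in \cite{ALWZ}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:approx}(ii)]
Put $m=16L$, and consider a grid with $m^m$ rows of length $m$. It has $g$ cells. Choose one full row and one cell from every other row, uniformly at random. Any two such sets intersect. A given set $T$ of cells is contained in the random set with probability at most $(1+|T|)m^{-|T|}\le(8L)^{-|T|}$.

Take $u=2\lfloor t/(2g)\rfloor$ disjoint grids, and let $\mathcal J$ consist of all unions of one such set from each grid. Then $\mathcal J$ is $u$-intersecting, and a uniform member is $8L$-spread. Its members have size $k=u(m^m+m-1)\le t/16$. Put
\[
j=\Bigl\lfloor\frac{t(L-1)}{8L^2}\Bigr\rfloor,\qquad p=t+2k+2j-u\ge ug .
\]
Take $p$ parts of size $L$ and identify $ug$ of them with the cells. For each $J\in\mathcal J$, include the layer whose members miss the parts in $J$ and have one point in every other part.

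Let $Z$ have one point in each part, and let $\cF$ consist of the members with at most $k+j$ holes in $Z$. Any two members have at least $u$ common holes, so they share at least $p-2k-2j+u=t$ points. Moreover,
\[
|\cF|=|\mathcal J|\,G(j),\qquad\text{where }G(h)=\sum_{i\le h}\binom{p-k}i(L-1)^i .
\]
The sequence $G$ is log-concave. With $\lambda=G(j+1)/G(j)$, we therefore have $G(j+h)\le\lambda^hG(j)$ for every integer $h$. The number $\lambda$ lies between $(L-1)(p-k-j)/(j+1)$ and this quantity plus $1$. Since $t\le p-k-j\le1.1t$, it follows that $4L^2\le\lambda\le16L^2$.

Let $Z'$ arise from $Z$ by deleting its points in a set $D$ of $d$ parts, where $d$ is even. The layer belonging to $J$ contributes at most
\[
L^{d-|J\cap D|}\,G\bigl(j+|J\cap D|-(u+d)/2\bigr)
\]
members to $\cA(Z')$. By spreadness, $\E z^{|J\cap D|}\le(1+z/(8L))^d$ for $z\ge1$. Taking $z=\lambda/L$ gives
\[
\frac{|\cA(Z')|}{|\cF|}\le\lambda^{-u/2}\Bigl(\frac L{\sqrt\lambda}+\frac{\sqrt\lambda}{8L}\Bigr)^d\le\lambda^{-u/2}\le4^{-u}\le2^{-t/g}.
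\]
This holds for every $D$, and hence $|\cF|\ge2^{t/g}M$.
\end{proof}

\end{document}
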